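\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\hole}{\square}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\op}{\operatorname{op}}

\title{The asymptotic number of strongly normalizing lambda terms in De Bruijn notation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lambda terms in De Bruijn notation have been counted precisely, but for the terms on which every computation terminates only exponentially distant bounds were available. We prove that, both in the natural counting and in Tromp's binary lambda calculus, the number of closed strongly normalizing terms of size $n$ is asymptotically $Cn^{-3/2}r^{-n}$. The same formula, with another constant $C$, holds for open terms. The number $r$ is not computable: it has the Turing degree of the halting problem. Since the class is undecidable, no effective specification is at hand. We obtain the square-root singularity from an argument about the size of programs.
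\end{abstract}

\section{Introduction}

A lambda term is a program, and the first question about a program is whether it stops. A term is \emph{strongly normalizing} (SN) if it admits no infinite sequence of $\beta$-reductions $(\lambda x.M)N\to M[x:=N]$. The SN terms are also exactly the terms typable with intersection types~\cite{Pottinger}. Although this class is undecidable, we shall determine the asymptotic form of its counting sequence.

\begin{definition}
Terms in De Bruijn notation are the trees generated by
\[
M::=k\mid \lambda M\mid M\,M,\qquad k=0,1,2,\dots
\]
An index $k$ refers to the $(k+1)$st abstraction on its way to the root, and is free if there is no such abstraction. A term without free indices is \emph{closed}. The \emph{openness} $\op(M)$ is the least $m$ for which $\lambda^mM$ is closed, and $M$ is \emph{$m$-open} if $\op(M)\le m$.
\end{definition}

We measure terms as Gittenberger and Go{\l}\k{e}biewski~\cite{GG} do, by four weights:
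\[
|k|=a+bk,\qquad |\lambda M|=|M|+c,\qquad |MN|=|M|+|N|+d.
\]
The three standard choices of $(a,b,c,d)$ are
\begin{itemize}
\item the natural counting $(1,1,1,1)$, see~\cite{BGLZ15};
\item the less natural counting $(0,1,1,2)$, see~\cite{BGLZ15};
\item the binary lambda calculus $(2,1,2,2)$, see~\cite{Tromp}.
\end{itemize}

\begin{assumption}\label{ass}
As in~\cite{GG}, the weights are nonnegative integers, and $b$, $c$, $a+d$ are positive with greatest common divisor $1$.
\end{assumption}

It was shown in~\cite{GG} that there are $\Theta(n^{-3/2}\rho^{-n})$ closed terms of size $n$, where $\rho$ is an explicit algebraic number. Bodini, Gittenberger and Go{\l}\k{e}biewski~\cite{BGG} sharpened this to an asymptotic equivalent, and Bendkowski, Bodini and Dovgal~\cite{BBD} found limit laws for many syntactic parameters. These results rest on explicit systems of equations.

Much less is known about classes defined by the behaviour of terms. David et al.~\cite{David} proved that almost all closed terms are SN if variables have size zero. For the natural counting, Bendkowski, Grygiel, Lescanne and Zaionc~\cite{BGLZ17} proved that SN terms have density zero. Their work places the number of SN terms between the number of normal forms and the number of terms that avoid a fixed divergent subterm. These bounds have different exponential orders, and we know of no estimate that closes the gap.

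Several of our tools are borrowed. Using a short numerical hint to learn that an enumeration is nearly complete is Chaitin's idea~\cite{Chaitin}. The inequalities in Sections~\ref{sec:lower} and~\ref{sec:asym} are modelled on the tree-graph inequalities of percolation theory~\cite{AN}. The decoding of terms in Lemma~\ref{l:filler} is in the spirit of B\"ohm's separation technique~\cite[Ch.~10]{Bar} and of Mogensen's encodings~\cite{Mogensen}. Uncomputable growth rates are known for specially constructed systems, such as tilings~\cite{HM}.

\medskip
{\bf Notations.}
The smallest positive root of a polynomial $p$ is $\mathrm{RootOf}\{p\}$. The relation $f\preceq g$ compares power series coefficientwise. We write $f\ll g$ if $f\le Cg$ with a constant $C$ that depends only on the weights and on parameters fixed once and for all. The number of nodes of $M$ is $\#M$, an index being a single node. We use named variables when convenient, and put
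\[
\I=\lambda x.x,\qquad \K=\lambda xy.x,\qquad \E=\lambda xy.y .
\]
The \emph{reducts} of $M$ are the terms $M'$ with $M\red M'$, including $M$ itself. A step contracting $(\lambda x.M)N$ is \emph{non-erasing} if $x$ occurs free in $M$.

\medskip
{\bf Plan of the paper.}
Section~\ref{sec:main} states the theorems and collects auxiliary results. Sections~\ref{sec:upper} and~\ref{sec:lower} bound the number of SN terms with a hole from above and from below. In Section~\ref{sec:asym} the comparison of these bounds yields the asymptotic formula, under two conditions on the weights. Section~\ref{sec:uncomp} proves that the growth rate is uncomputable. Section~\ref{sec:models} verifies the two conditions for the three standard notions of size.

\section{Main results}\label{sec:main}

Let $\cS_m$ be the class of $m$-open SN terms and $\cS_\infty$ the class of all SN terms. Their generating functions are $S_m(z)$ and $S_\infty(z)$. We denote the radius of convergence of $S_0(z)$ by $r$.

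\begin{theorem}\label{thm:main}
Consider the natural counting, the less natural counting or the binary lambda calculus. For every $m\in\{0,1,\dots,\infty\}$ there is a constant $C_m>0$ such that
\begin{equation}\label{eq:main}
[z^n]S_m(z)\sim C_m\,n^{-3/2}r^{-n},\qquad n\to\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:uncomp}
For all weights satisfying Assumption~\ref{ass}, the real number $r$ is Turing equivalent to the halting problem. In particular, it is uncomputable and transcendental.
\end{theorem}

Theorem~\ref{thm:main} is a case of a criterion for general weights. Put
\begin{align*}
\rho&=\mathrm{RootOf}\{(1-z^b)(1-z^c)^2-4z^{a+d}\},\\
\rho_{\rm nf}&=\mathrm{RootOf}\{(1-z^b)(1-z^c)-4z^{a+d}\},\\
\sigma&=\mathrm{RootOf}\{1-z^b-4z^{a+d}\}.
\end{align*}
These are the radii of convergence for all terms, for normal forms, and for terms without abstractions. Indeed, with $v=z^a/(1-z^b)$, these classes are described by the equations $L=v+z^cL+z^dL^2$, by $N=M+z^cN$ and $M=v+z^dMN$, and by $P=v+z^dP^2$.

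\begin{theorem}\label{thm:crit}
Formula~\eqref{eq:main} holds for all $m$ whenever the weights satisfy Assumption~\ref{ass} and
\[
\textup{(A)}\quad \sigma^3<r^2,\qquad\qquad \textup{(B)}\quad r^{b+c}+2r^dS_\infty(r)<1 .
\]
\end{theorem}

\begin{remark}
We make no claim about~\eqref{eq:main} for weights that violate (A) or (B). Our method also does not count simply typable terms, a problem posed in~\cite{BGLZ15}: it fills holes with terms that need not have the required simple type.
\end{remark}

For the proofs we add to the syntax a constant $\hole$. It has size $0$, counts as closed and has no reduction rule. The classes $\cS_m$ contain only terms without $\hole$. A \emph{context} is a term with exactly one occurrence of $\hole$. For a context $W$, the term $W[M]$ is obtained by putting $M$ in place of $\hole$ without changing any index. If $h(W)$ is the number of abstractions above $\hole$, then
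\begin{equation}\label{eq:op}
\op(W[M])=\max\{\op(W),\ \op(M)-h(W)\}.
\end{equation}
Every context is in a unique way a composition $F_1[F_2[\cdots F_\ell]]$, $\ell\ge0$, of \emph{frames} $\lambda\hole$, $\hole N$ and $N\hole$. We call $N$ the \emph{side term} of the frame.

An SN term is \emph{inert} if its normal form is not an abstraction. The next lemma contains what we need about reduction. Its proof is in the appendix.

\begin{lemma}\label{l:red}
The following statements hold for terms that may contain $\hole$.
\begin{enumerate}
\item[(i)] If $W[M]$ is SN, then so are $W$ and $M$. If $M$ and $N$ are SN, then so are $\lambda M$ and $0MN$.
\item[(ii)] If $M\to M'$ is a non-erasing step and $M'$ is SN, then $M$ is SN.
\item[(iii)] Let $N$ be closed and SN. Exchanging an occurrence of $\I$ for $\E N$, or conversely, does not affect strong normalization. Hence replacing a subterm $P$ of an SN term by $\E NP$ gives an SN term.
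\item[(iv)] If $W$ is an SN context and all reducts of $W$ have fewer than $n$ nodes, then $W[\lambda^n\I]$ is SN.
\item[(v)] If $M$ is inert and $N$ is SN, then $MN$ is inert and $NM$ is SN. If both are inert, then $(\lambda N)M$ is inert.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:radius}
All the series $S_m(z)$, $0\le m\le\infty$, have radius of convergence $r$. Moreover, $\rho\le r\le\rho_{\rm nf}<1$ and $S_\infty(r)<\infty$.
\end{lemma}

\begin{proof}
For finite $m$ we have $z^{cm}S_m\preceq S_0\preceq S_m$, so $S_m$ has radius $r$. For $m\ge1$ the terms $0MN$ give $S_m\succeq z^{a+2d}S_m^2$. Hence $S_m(z)\le z^{-a-2d}$ for $0<z<r$. Letting $m\to\infty$ gives the same bound for $S_\infty$, which therefore has radius $r$. The class $\cS_\infty$ contains all normal forms, so $\rho\le r\le\rho_{\rm nf}$. Finally let $z\to r$.
\end{proof}

\begin{lemma}\label{l:sparse}
There are $K>0$ and $z_0>r$ such that the sum of $z_0^{|M|}$ over all terms with $|M|>K\cdot\#M$ is finite.
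\end{lemma}

\begin{proof}
Take $r<z_0<z_1<1$ and $\delta=(1-z_1)/4$. There are at most $3^n$ unary-binary trees with $n$ nodes, and $\sum_kz_1^{|k|}\le1/(1-z_1)$. Thus $\sum_Mz_1^{|M|}\delta^{\#M}\le\sum_n(3/4)^n$. Choose $K$ with $z_0\le z_1\delta^{1/K}$.
\end{proof}

Let $S^\bullet(z)=\sum_{M\in\cS_0}\#M\,z^{|M|}$ count closed SN terms with a marked node. By Lemma~\ref{l:sparse},
\begin{equation}\label{eq:pointed}
S_0'(z)\ll S^\bullet(z)\qquad(r/2\le z<r).
\end{equation}

\begin{lemma}\label{l:tail}
We have $\sum_{n\ge N}r^n[z^n]S_0(z)\ll N^{-1/2}$.
\end{lemma}

\begin{proof}
Take $M_0,M_1,M_2\in\cS_0$, each with a marked node. Replace the subterm $P$ at the mark of $M_0$ by $\E M_1(\E M_2P)$, and keep the other two marks. The result lies in $\cS_0$ by Lemma~\ref{l:red}(iii). The lowest common ancestor of its two marks is the place of the insertion, so the construction is injective. Since $\#M\le 3|M|$ for closed $M$, we get for $r/2\le z<r$
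\[
S^\bullet(z)^3\ll\sum_{M\in\cS_0}(\#M)^2z^{|M|}\ll \frac{d}{dz}S^\bullet(z).
\]
So the positive function $S^\bullet(z)^{-2}$ decreases at a rate bounded away from zero, whence $S^\bullet(z)^{-2}\gg r-z$. By~\eqref{eq:pointed}, $S_0'(z)\ll(r-z)^{-1/2}$. The choice $z=r(1-1/N)$ gives $\sum_{N\le n<2N}r^n[z^n]S_0\ll N^{-1/2}$. Sum this over dyadic ranges.
\end{proof}

The proof of Theorem~\ref{thm:crit} compares two estimates for the generating function
\[
X(z)=\sum_nX_nz^n
\]
of closed SN contexts. To bound $X$ from above we turn contexts into terms. A closed term put into the hole may cause divergence, and a free index may be too large. We therefore fill the hole with a program of logarithmic size that swallows a huge number of arguments. This shows that $X$ is integrable up to $r$. On the other hand, $X$ cannot be integrable unless large indecomposable pieces of SN terms are exponentially rare. If they are rare, the usual theory of trees applies.

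\section{Upper bound for the number of contexts}\label{sec:upper}

A \emph{$\lambda I$-term} is a term in which every abstraction binds at least one occurrence. These terms are closed under reduction, and all their steps are non-erasing. For $n\ge1$ let $\overline n=\lambda fx.f^nx$. We use the theorem of Church and Kleene~\cite[Section~9.2]{Bar}: every partial computable function $f$ on positive integers is \emph{defined} by a closed $\lambda I$-term $\mathsf F$. This means that $\mathsf F\,\overline{n_1}\cdots\overline{n_k}$ reduces to $\overline{f(n_1,\dots,n_k)}$ if this value exists, and has no normal form otherwise.

\begin{lemma}\label{l:filler}
Let $\sigma<\sigma'<1$, and let $G$ be a partial computable function on the positive integers. For every $j$ in the domain of $G$ there is a closed term $A_j$ that reduces to $\lambda^{G(j)}\I$ by non-erasing steps and satisfies
\[
|A_j|\le\frac{\log j}{\log(1/\sigma')}+O(1),
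\]
where the $O$-constant does not depend on $j$.
\end{lemma}

\begin{proof}
We store $j$ in a term without abstractions. The generating function of such terms with all indices below $m$ satisfies $P=z^a(1-z^{bm})/(1-z^b)+z^dP^2$. Its radius of convergence tends to $\sigma$ as $m\to\infty$. Fix $m$ such that this radius is less than $\sigma'$. Then fix $n$ such that more than $(\sigma')^{-(n+d)}$ of these terms have size $n$, and fix one such term $T_0$, of any size, that contains all $m$ indices. List the terms $T_0T_1\cdots T_i$ with $|T_1|=\dots=|T_i|=n$ computably, in order of increasing $i$. The $j$th term $D_j$ of the list has size at most $\log j/\log(1/\sigma')+O(1)$.

It remains to decode $D_j$ by a fixed program. Let $\langle s,t\rangle$ be a computable injective pairing with values greater than $m$. Give the index $k<m$ the code $k+1$, and give an application the code $\langle s,t\rangle$ if its two parts have codes $s$ and $t$. Let the $\lambda I$-term $\mathsf P$ define the pairing. Let the $\lambda I$-term $\mathsf G$ define the partial function that sends the code of $D_j$ to $G(j)$. Put
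\begin{gather*}
\mathsf H=\lambda h\,t\,s\,y.\;y\,h\,(\mathsf P\,s\,t),\qquad Q_s=\lambda y.\;y\,\mathsf H\,\overline s,\\
\mathsf R=\lambda h\,s.\;h\,\I\,\overline1\,\overline1\,\I\,\I\,(\mathsf G\,s).
\end{gather*}
These are $\lambda I$-terms, and
\[
Q_sQ_t\to Q_t\,\mathsf H\,\overline s\to\mathsf H\,\mathsf H\,\overline t\,\overline s\red Q_{\langle s,t\rangle}.
\]
Hence the $\lambda I$-term $(\lambda^mD_j)Q_m\cdots Q_1$ reduces to $Q_s$, where $s$ is the code of $D_j$. Furthermore,
\[
\mathsf H\,\I\,\overline1\,\overline1\,\I\,\I\red\overline{\langle1,1\rangle}\,\I\red\I,
\qquad\text{so}\qquad
Q_s\mathsf R\to\mathsf R\,\mathsf H\,\overline s\red\mathsf G\,\overline s\red\overline{G(j)}.
\]
Finally, $\overline{\ell}\,\K\,\I$ reduces to $\K(\K\cdots(\K\I))$ and then to $\lambda^\ell\I$, and these steps are non-erasing too. We may take $A_j=(\lambda^mD_j)Q_m\cdots Q_1\,\mathsf R\,\K\,\I$.
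\end{proof}

\begin{proposition}\label{p:upper}
If \textup{(A)} holds, then $\int_0^rX(z)\,dz<\infty$.
\end{proposition}

\begin{proof}
By (A) we can choose $\sigma'\in(\sigma,1)$ with $\beta=\log r/\log\sigma'<3/2$. Fix a rational number $\theta\in(0,1)$ with $\theta>\beta-1/2$. We shall prove that for $N=2^k\to\infty$
\begin{equation}\label{eq:window}
\sum_{N\le n<2N}X_nr^n\ll N^\theta .
\end{equation}
This implies $\sum_nX_nr^n/(n+1)<\infty$, which is the assertion.

By K\"onig's lemma an SN term has finitely many reduction sequences. So the SN contexts can be enumerated, each with the finite list of its reducts. Define $G(j)$ by the following algorithm.
\begin{enumerate}
\item Write $j=N+i$, where $N$ is a power of two and $0\le i<N$.
\item Enumerate distinct closed SN contexts $W$ with $N\le|W|<2N$, until the sum of the numbers $(i/N)^{|W|}$ exceeds $N^\theta$.
\item Output a number larger than $\#P$ for every reduct $P$ of every context found.
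\end{enumerate}
The second step need not terminate, so $G$ is partial computable. Apply Lemma~\ref{l:filler} to this function.

Now let $N$ be a large power of two, $i=\lfloor rN\rfloor$ and $j=N+i$. For $n<2N$ we have $\varepsilon r^n\le(i/N)^n\le r^n$, with $\varepsilon>0$ independent of $N$. Suppose that the left side of~\eqref{eq:window} exceeds $N^\theta/\varepsilon$. Then the algorithm halts, and the set $\mathcal W$ of contexts it has found satisfies $\sum_{W\in\mathcal W}r^{|W|}>N^\theta$. By Lemma~\ref{l:red}(iv) and (ii), all terms $W[A_j]$ with $W\in\mathcal W$ are closed and SN.

These terms are distinct. Otherwise $W[A_j]=W'[A_j]$ for two contexts with different hole positions. Neither position is above the other, since $A_j$ is not a proper subterm of itself. Thus $A_j$ is a subterm of $W$. But then some reduct of $W$ contains $\lambda^{G(j)}\I$ and has more than $G(j)$ nodes, contrary to the third step.

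All the terms $W[A_j]$ have size at least $N$, and $r^{|A_j|}\gg N^{-\beta}$. Lemma~\ref{l:tail} gives
\[
N^{\theta-\beta}\ll\sum_{W\in\mathcal W}r^{|W[A_j]|}\ll N^{-1/2}.
\]
This is possible for only finitely many $N$, which proves~\eqref{eq:window}.
\end{proof}

\section{Lower bound for the number of contexts}\label{sec:lower}

Throughout this section we assume (B).

\begin{definition}
A \emph{bin} of a term is an occurrence of a closed subterm $N$ as the argument of an application $\E N$. The \emph{core} of a term is the set of nodes that lie in no bin.
\end{definition}

The core contains the root and is closed under taking ancestors. For a term $M$, let $\cU(M)$ be the set of SN contexts $W$ such that the root of $M$ lies in the core of $W[M]$. Explicitly, whenever $W=W'[\E W'']$ for contexts $W',W''$, the term $W''[M]$ must be open. Put $\cU=\cU(\hole)$. Note that
\begin{equation}\label{eq:suffix}
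W'[W'']\in\cU\quad\Longrightarrow\quad W''\in\cU .
\end{equation}
Let $U(z)$ be the generating function of $\cU$, and $U_0(z)$ that of the closed contexts in $\cU$. A priori these series may take the value $\infty$.

We first control free indices. By (B) there is an $\omega>1$ with
\[
\omega r^b<1\qquad\text{and}\qquad \omega^{-1}r^c+2r^dS_\infty(r)<1 .
\]
The sum of $z^{|W|}\omega^{-h(W)}$ over all contexts with SN side terms equals
\[
Y(z)=\frac1{1-\omega^{-1}z^c-2z^dS_\infty(z)},
\]
which is bounded on $[0,r]$. We also need the weighted series
\[
\widehat S(z)=\sum_{M\in\cS_\infty}\omega^{\op(M)}z^{|M|},\qquad
\widehat U(z)=\sum_{W\in\cU}\omega^{\op(W)}z^{|W|},\qquad
\widehat v(z)=\frac{\omega z^a}{1-\omega z^b}.
\]
Here $\widehat v$ is the contribution of the indices to $\widehat S$, and it is analytic at $r$.

\begin{lemma}\label{l:open}
We have $\widehat S(r)<\infty$ and
\begin{align*}
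\widehat S'(z)&\ll S_\infty'(z)\ll S_0'(z) &&(r/2\le z<r),\\
\widehat U(z)&\ll U(z)\ll U_0(z) &&(r/2\le z\le r).
\end{align*}
\end{lemma}

\begin{proof}
An open term $M$ can be written as $W[k]$ with $\op(M)=k+1-h(W)$. Hence $\widehat S\preceq S_\infty+Y\widehat v$, and $\widehat S(r)<\infty$. Since $Y$ is bounded and $S_\infty'\gg1$, we have $Y'\ll S_\infty'$. Differentiating gives $\widehat S'\ll S_\infty'$. By Markov's inequality, $S_\infty'-S_m'\le\omega^{-m}\widehat S'\le S_\infty'/2$ for a suitable fixed $m$. Now $z^{cm}S_m\preceq S_0$ yields $S_\infty'\ll S_0'$.

An open context $W\in\cU$ can be written as $W'[F[W'']]$, where $F$ is a frame with a side term $N$ such that $\op(W)=\op(N)-h(W')$. By~\eqref{eq:suffix},
\[
\widehat U\le U+2z^dY\widehat S\,U\ll U .
\]
The same estimate holds, with the same constant, if both series are restricted to contexts with at most $L$ frames. The restricted series are finite. By Markov's inequality there is an $m$, independent of $L$ and $z$, such that the $m$-open contexts carry at least half of the restricted series $U$. For such a context $W$, the context $\lambda^mW$ is closed and lies in $\cU$. Letting $L\to\infty$ we obtain $U\ll U_0$.
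\end{proof}

\begin{lemma}\label{l:above}
Uniformly for all terms $M$ and $r/2\le z\le r$,
\[
\sum_{W\in\cU(M)}\omega^{\op(W[M])}z^{|W|}\ll \omega^{\op(M)}\,U(z).
\]
\end{lemma}

\begin{proof}
Let $W\in\cU(M)$. Write $W=W_1[W_2]$, where $W_2$ begins with the topmost frame $\E\hole$ of $W$ whose argument in $W$ is closed. If there is no such frame, take $W_2=\hole$. In both cases $W_2$ is closed. By~\eqref{eq:op}, replacing $W_2$ by $\hole$ does not change the openness of any subterm above it. Together with Lemma~\ref{l:red}(i) this shows that $W_1\in\cU$.

If $W_2\ne\hole$, then $W_2[M]$ is open, because $W\in\cU(M)$. So in both cases $\op(W_2[M])=\op(M)-h(W_2)$, and therefore
\[
\op(W[M])\le\op(W_1)+\op(M)-h(W_2).
\]
Summing over $W_1$ and $W_2$ gives at most $\omega^{\op(M)}\widehat U(z)Y(z)$. Now use Lemma~\ref{l:open}.
\end{proof}

\begin{proposition}\label{p:lower}
If $U(r)=\infty$, then $\int_0^rX(z)\,dz=\infty$.
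\end{proposition}

\begin{proof}
Let $r/2\le z<r$. Take a term in $\cS_0$ with a marked node, and a closed context $W\in\cU$. Replace the subterm $P$ at the mark by $\E WP$. By Lemma~\ref{l:red}(iii) the result is a closed SN context. The smallest bin that contains its hole is the inserted copy of $W$, so the construction is injective. With~\eqref{eq:pointed} and Lemma~\ref{l:open} we obtain
\begin{equation}\label{eq:XU}
X(z)\gg S^\bullet(z)U_0(z)\gg S_0'(z)U(z).
\end{equation}
If $U$ diverges at a point below $r$, we are done. So assume that it does not.

The size of a context is the sum of the sizes of its frames. Hence $zU'(z)$ is the sum of $|F|\,z^{|W|}$ over all factorizations $W=W_1[F[W_2]]$ of contexts $W\in\cU$, where $F$ is a frame. In such a factorization,
\[
W_2\in\cU,\qquad W_1\in\cU(F[W_2]),\qquad \op(F[W_2])\le\op(F)+\op(W_2).
\]
We sum over $W_1$ by Lemma~\ref{l:above}, and then over $F$ and $W_2$ by Lemma~\ref{l:open}:
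\[
U'\ll U\cdot\bigl(z^c+2z^d\widehat S\,\bigr)'\cdot\widehat U\ll U^2S_0' .
\]
Since $U(z)\to\infty$ as $z\to r$, integration yields $1/U(z)\ll S_0(r)-S_0(z)$. Now~\eqref{eq:XU} gives
\[
X(z)\gg\frac{S_0'(z)}{S_0(r)-S_0(z)},
\]
and the integral of the right side diverges at $r$.
\end{proof}

\section{Derivation of the asymptotic formula}\label{sec:asym}

In this section we assume (A) and (B). Propositions~\ref{p:upper} and~\ref{p:lower} then show that
\begin{equation}\label{eq:Ufinite}
U(r)<\infty .
\end{equation}
Give an index node $k$ the size $a+bk$, an abstraction node the size $c$ and an application node the size $d$. Let $\|M\|$ be the total size of the nodes in the core of $M$.

\begin{lemma}\label{l:moment}
There is an $x>1$ such that $\sum_{M\in\cS_\infty}r^{|M|}x^{\|M\|}<\infty$.
\end{lemma}

\begin{proof}
For $x>1$ with $\omega(xr)^b<1$, put
\[
e_L=\sum_{M\in\cS_\infty,\ \#M\le L}\omega^{\op(M)}r^{|M|}\bigl(x^{\|M\|}-1\bigr).
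\]
Then $e_0=0$. Expand
\[
x^{\|M\|}-1=\sum_{V}\prod_{u\in V}\bigl(x^{|u|}-1\bigr),
\]
where $V$ runs through the nonempty subsets of the core of $M$ and $|u|$ is the size of the node $u$. Given $V$, write $M=W[P]$, where the root of $P$ is the lowest common ancestor of $V$. Then $W\in\cU(P)$. By Lemma~\ref{l:above} and~\eqref{eq:Ufinite}, summation over $W$ replaces $\omega^{\op(M)}r^{|M|}$ by at most a constant times $\omega^{\op(P)}r^{|P|}$. The constant does not depend on $x$ or $L$.

There are four cases for the root of $P$. It may be an index, an abstraction or an application that belongs to $V$. Otherwise it is an application outside $V$, and $V$ meets both of its subterms. The part of $V$ in an immediate subterm of $P$ lies in the core of that subterm. Moreover, $\op(P)$ is at most the sum of the opennesses of the immediate subterms, unless $P$ is an index. Therefore
\begin{align*}
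e_{L+1}\ll{}&\widehat v(xr)-\widehat v(r)+(x^c-1)\bigl(\widehat S(r)+e_L\bigr)\\
&+(x^d-1)\bigl(\widehat S(r)+e_L\bigr)^2+e_L^2 .
\end{align*}
In other words, $e_{L+1}\le\delta(x)(1+e_L)^2+Ce_L^2$, where $C$ is a constant and $\delta(x)\to0$ as $x\to1$. Choose $x>1$ with $\delta(x)\bigl(1+\frac1{2C}\bigr)^2\le\frac1{4C}$. By induction $e_L\le\frac1{2C}$ for all $L$. Since $S_\infty(r)<\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Suppose that the maximal bins of a term in $\cS_m$ are replaced by arbitrary terms of $\cS_0$. The new term is SN by Lemma~\ref{l:red}(iii). At each node of the old core the openness of the subterm is unchanged, and so is the property of being equal to $\E$. Thus the new term lies in $\cS_m$ and has the same core. Let $B_m(z,y)$ be the generating function of the cores of terms in $\cS_m$, where $z$ marks their size and $y$ the number of maximal bins. We have shown that
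\[
S_m(z)=B_m\bigl(z,S_0(z)\bigr),\qquad 0\le m\le\infty .
\]

Put $s=S_0(r)$. Lemma~\ref{l:moment} says that $B_m(xr,s)<\infty$. Each maximal bin has its own copy of $\E$ in the core, so a core of size $n$ has at most $n$ maximal bins. It follows that $B_m(\sqrt x\,r,\sqrt x\,s)<\infty$. Hence every $B_m$ is analytic in a polydisc that contains $(r,s)$ in its interior.

Differentiating $S_0=B_0(z,S_0)$ for $z<r$ shows that $\partial_yB_0(r,s)\le1$. If this inequality were strict, the implicit function theorem would continue $S_0$ analytically to $r$, contrary to Pringsheim's theorem. So $\partial_yB_0(r,s)=1$. Also $\partial_zB_0(r,s)>0$ and $\partial_y^2B_0(r,s)>0$, since there are cores with two maximal bins. This is the smooth implicit-function schema~\cite[Theorem~VII.3]{FS}. It gives, in a slit neighbourhood of $r$,
\[
S_0(z)=s-\gamma\sqrt{1-z/r}+O(|1-z/r|),\qquad
\gamma=\sqrt{\frac{2r\,\partial_zB_0(r,s)}{\partial_y^2B_0(r,s)}}>0 .
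\]

Among the differences of the sizes of $\lambda0$, $\lambda\lambda0$, $\lambda\lambda1$ and $\lambda(0\,0)$ are $c$, $b$ and $a+d$. By Assumption~\ref{ass} we therefore have $|S_0(z)|<s$ for $|z|=r$, $z\ne r$. At these points $|\partial_yB_0(z,S_0(z))|<1$, so $S_0$ is analytic there. Thus $S_0$, and with it every $S_m$, continues analytically to a $\Delta$-domain at $r$, in which
\[
S_m(z)=S_m(r)-\gamma\,\partial_yB_m(r,s)\sqrt{1-z/r}+O(|1-z/r|).
\]
The transfer theorem~\cite[Section~VI.3]{FS} gives~\eqref{eq:main} with
\[
C_m=\frac{\gamma\,\partial_yB_m(r,s)}{2\sqrt\pi}>0 .\qedhere
\]
\end{proof}

\section{Uncomputability of the growth rate}\label{sec:uncomp}

Here we use only Assumption~\ref{ass}. Put $g=a+c+2d$.

\begin{proof}[Proof of Theorem~\ref{thm:uncomp}]
The terms $\lambda(0MN)$ with $M,N\in\cS_0$ give $S_0\succeq z^gS_0^2$. Hence $S_0(z)\le z^{-g}$ for $0<z\le r$. So a positive rational $z$ exceeds $r$ if and only if some finite subset of $\cS_0$ has $\sum z^{|M|}>z^{-g}$. This condition is semidecidable, and therefore the halting problem computes $r$.

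For the converse, let $P$ be a closed term and $Q=\E P$. Let $\cS^Q$ consist of the terms in $\cS_0$ that do not have $Q$ as a subterm. Denote its generating function by $S^Q$ and its radius of convergence by $r_Q$. Since $Q$ is a closed application, $\cS^Q$ is also closed under $(M,N)\mapsto\lambda(0MN)$. Hence
\begin{equation}\label{eq:test}
S^Q(z)\le z^{-g}\quad\text{for }0<z<r_Q .
\end{equation}
If $P$ is not SN, then $\cS^Q=\cS_0$ and $r_Q=r$.

Suppose that $P$ is SN. Take $M\in\cS^Q$ and any set of its nodes, and insert the frame $Q\hole$ above each chosen node. The result lies in $\cS_0$ by Lemma~\ref{l:red}(iii). Its only occurrences of $Q$ are the inserted ones. Indeed, a subterm nested strictly with an inserted copy has the wrong number of nodes, and a subterm disjoint from all copies is a subterm of $M$. So the construction is injective, and
\[
\sum_{M\in\cS^Q}r^{|M|}\bigl(1+r^{|Q|+d}\bigr)^{\#M}\le S_0(r)<\infty .
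\]
Lemma~\ref{l:sparse} now gives $r_Q\ge\min\{z_0,\ r(1+r^{|Q|+d})^{1/K}\}$. Thus there is a rational $\varepsilon>0$, independent of $P$, such that $r_Q\ge r+\varepsilon^{|Q|}$ whenever $P$ is SN.

Given $P$ and an oracle for $r$, compute a rational $z$ with $r<z<r+\varepsilon^{|Q|}$. Search in parallel for a verification that $P$ is SN and for a finite subset of $\cS^Q$ with $\sum z^{|M|}>z^{-g}$. If $P$ is SN, then by~\eqref{eq:test} only the first search succeeds. Otherwise $S^Q(z)=\infty$, and only the second succeeds. So $r$ decides strong normalization of closed terms.

Finally, let the $\lambda I$-term $\mathsf F$ define a partial computable function whose domain is the halting set. By Lemma~\ref{l:red}(ii), $\mathsf F\,\overline n$ is SN exactly when $n$ belongs to that set. Hence $r$ computes the halting problem.
\end{proof}

\section{Results for the standard notions of size}\label{sec:models}

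To prove Theorem~\ref{thm:main} we have to check (A) and (B). For (A) it suffices that $\sigma^3<\rho^2$. Condition (B) involves uncomputable quantities, but it can be checked by looking only at inert terms. Put
\[
p=z^c,\qquad w=\frac{z^{a+d}}{1-z^b},\qquad q=z^dS_\infty(z).
\]

\begin{lemma}\label{l:numeric}
There are no positive numbers $p_*<p(r)$, $w_*<w(r)$, $q_*<q(r)$, $\nu_*<q_*$ and $\pi_*$ such that
\begin{gather}
\nu_*(1-q_*-p_*\nu_*)<w_*,\qquad 0<1-q_*-2p_*\nu_*\le\nu_*/\pi_*,\label{eq:checks}\\
\Gamma:=p_*+2\nu_*+2(q_*-\nu_*)\pi_*>1 .\nonumber
\end{gather}
\end{lemma}

\begin{proof}
Let $\nu$ be $z^d$ times the generating function of the inert terms, so that $\nu\preceq q$. By Lemma~\ref{l:red}(v), the inert terms include three disjoint classes: the indices, the terms $MN$ with $M$ inert and $N$ SN, and the terms $(\lambda N)M$ with $M,N$ inert. The SN terms include the indices, the abstractions of SN terms, and the applications of two SN terms of which at least one is inert. Hence
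\begin{equation}\label{eq:inert}
\nu\succeq w+q\nu+p\nu^2,\qquad q\succeq w+pq+2q\nu-\nu^2 .
\end{equation}
Coefficientwise inequalities may be differentiated. With $\pi=\nu'/q'\in[0,1]$ we get, for $0<z<r$,
\begin{equation}\label{eq:pi}
\pi\ge\nu+(q+2p\nu)\pi,\qquad 1\ge p+2\nu(1-\pi)+2q\pi .
\end{equation}

Suppose that numbers as in the lemma exist. Take $z<r$ so close to $r$ that $p>p_*$, $w>w_*$ and $q>q_*$. By~\eqref{eq:inert}, $\nu(1-q_*-p_*\nu)\ge w_*$. By~\eqref{eq:checks}, the function $t(1-q_*-p_*t)$ is increasing on $[0,\nu_*]$ and stays below $w_*$ there. So $\nu>\nu_*$. The first inequality in~\eqref{eq:pi} now gives $\pi\ge\pi_*$. The second gives
\[
1\ge p_*+2\nu_*(1-\pi)+2q_*\pi\ge\Gamma,
\]
a contradiction.
\end{proof}

If (B) fails and $r\in[r_1,r_2]$, then
\[
p(r)\ge p(r_1),\qquad w(r)\ge w(r_1),\qquad q(r)\ge\frac{1-r_2^{b+c}}2 .
\]
In each row of Table~\ref{tab}, the entries $p_*,w_*,q_*$ lie strictly below these three bounds, \eqref{eq:checks} holds, and $\Gamma>1$. By Lemma~\ref{l:numeric}, condition (B) holds whenever $r$ lies in the interval of the row.

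\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
size & $[r_1,r_2]$ & $p_*$ & $w_*$ & $q_*$ & $\nu_*$ & $\pi_*$ & $\Gamma$\\\hline
natural & $[0.2955,\,1/3]$ & 0.295 & 0.123 & 0.444 & 0.255 & 0.628 & 1.042384\\\hline
binary & $[0.5093,\,0.515]$ & 0.259 & 0.137 & 0.431 & 0.275 & 0.644 & 1.009928\\\hline
binary & $[0.515,\,0.54]$ & 0.265 & 0.145 & 0.421 & 0.288 & 0.675 & 1.020550\\\hline
\end{tabular}
\caption{Parameters for Lemma~\ref{l:numeric}. All entries are exact.}\label{tab}
\end{table}

\subsection{Natural counting}

Here $\rho=0.295597\ldots$, $\rho_{\rm nf}=1/3$ and $\sigma=(\sqrt{17}-1)/8<0.4$. Thus $\sigma^3<0.064<\rho^2$, which gives (A). By Lemma~\ref{l:radius}, $r$ lies in the interval of the first row of Table~\ref{tab}, which gives (B). This proves Theorem~\ref{thm:main} for the natural counting. The growth rate is an uncomputable number with
\[
3<1/r<3.383 .
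\]
Every term has one more index than it has applications. So its size in the less natural counting is its natural size minus one, and the theorem holds for that model as well.

\subsection{Binary lambda calculus}

Here $\rho=0.509308\ldots$, and evaluating the defining polynomials gives $\rho_{\rm nf}<0.54$ and $\sigma<0.58$. Thus $\sigma^3<0.2<\rho^2$, which gives (A). The last two rows of Table~\ref{tab} cover $[\rho,\rho_{\rm nf}]$, which gives (B). This completes the proof of Theorem~\ref{thm:main}. The growth rate of the SN terms in Tromp's encoding is an uncomputable number with
\[
1.85<1/r<1.964 .
\]

\section*{Appendix}

We prove Lemma~\ref{l:red}, using named variables. The arguments are standard in the lambda calculus.

\begin{proof}
(i) A reduction of a subterm is a reduction of the whole term. Suppose that $P'$ arises from $P$ by replacing some subterms by $\hole$. Every step $P'\to Q'$ lifts to a step $P\to Q$, where $Q'$ arises from $Q$ in the same way. So $P'$ is SN if $P$ is. Finally, all reductions of $\lambda M$ and $0MN$ take place inside $M$ and $N$.

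(ii) This is the Conservation Theorem; see~\cite[Theorem~13.4.12]{Bar} or~\cite{BK}. For this purpose $\hole$ may be regarded as a free variable.

(iii) One direction follows from $\E N\to\I$. For the other, consider terms $P$ with some disjoint marked subterms $\E N_i$, where each $N_i$ is closed and SN. Let $P^\circ$ be the result of replacing the marked subterms by $\I$. A step inside a marked subterm leaves $P^\circ$ unchanged, if we drop the mark when the subterm becomes $\I$. Only finitely many such steps can follow one another. Any other step merely copies or erases marked subterms, because they are closed applications, and it induces a step of $P^\circ$. So $P$ is SN if $P^\circ$ is. The last sentence of (iii) follows from (ii), since $\I P\to P$ is non-erasing.

(iv) Consider pairs $(P,Q)$ of the following kind. The term $P$ is a reduct of $W$, and $Q$ is obtained from $P$ by replacing disjoint subterms $\hole P_1\cdots P_j$, $j\ge0$, by $\lambda^{n-j}\I$. By hypothesis $j<n$ always holds. The inserted terms are closed normal forms. A step of $Q$ that applies an inserted term erases the argument, and yields a pair $(P,Q')$ with $\#Q'<\#Q$. Any other step yields a pair $(P',Q')$ with $P\to P'$. Since $W$ is SN, no infinite reduction starts from $Q=W[\lambda^n\I]$.

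(v) By the Church--Rosser theorem, no reduct of an inert term $M$ is an abstraction. So the reductions of $MN$ stay inside $M$ and $N$, and $MN$ is inert.

Next let $P$ be SN. Every reduct of $P[x:=M]$ arises from a reduct $P'$ of $P$ by replacing the free occurrences of $x$ by reducts of $M$. Each further step is either a step of $P'$ or a step inside one of these reducts of $M$. Hence $P[x:=M]$ is SN.

For a fresh variable $x$, the term $Nx$ is SN. Indeed, its reducts are the terms $N'x$ with $N\red N'$ and, up to renaming, the bodies of those reducts of $N$ that are abstractions. Therefore $NM=(Nx)[x:=M]$ is SN.

Finally, let $N$ be inert as well, with normal form $yN_1\cdots N_k$, where $y$ is a variable or $\hole$. The SN term $(\lambda x.N)M$ reduces to a term $HN_1'\cdots N_k'$ in which $H$ is $y$ or $M$. In both cases $H$ is inert, and so is the whole term.
\end{proof}

\end{document}
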